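\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\lr}{\leftrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Antiferromagnetic fractons in high dimensions]{Antiferromagnetic fractons have spectral dimension one in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider linear spin waves of the Heisenberg antiferromagnet on the incipient infinite cluster of bond percolation on $\Z^d$, for large $d$. We prove that the number of modes per site with frequency at most $\omega$ is of order $\omega$. Thus the antiferromagnetic fracton dimension equals $1$, as conjectured by Yakubo, Terao and Nakayama. The main step is a square-root bound on the difference between the numbers of even and odd vertices in a nearly critical cluster. We also show that the cluster, viewed as a frame of elastic beams, has fracton dimension $1$, in agreement with the scaling formula of Webman and Grest.
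\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the slow spin waves of an antiferromagnet diluted down to its percolation threshold. Put $\sigma(x)=(-1)^{x_1+\dots+x_d}$, and call $x\in\Z^d$ \emph{even} or \emph{odd} according as $\sigma(x)$ is $1$ or $-1$. Let $G$ be a subgraph of the nearest-neighbour lattice and let $L$ be its Laplacian. Linearizing the Heisenberg dynamics on $G$ around the N\'eel state gives
\[ i\,\partial_t u=\sigma Lu , \]
where $\sigma$ acts by multiplication. Write $L=\nabla^*\nabla$, where $\nabla u(e)$ is the value of $u$ at the even end of the edge $e$ minus its value at the odd end. Then $\sigma L$ has the same non-zero spectrum as the bounded self-adjoint operator
\[ H=\nabla\sigma\nabla^* \]
on the edges of $G$. We take $G$ to be the incipient infinite cluster (IIC), defined in \S\ref{s:perc}. The number of modes per site with frequency at most $\omega$ is the \emph{integrated density of states}
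\[ \N(\omega)=\E_{\rm IIC}\Big[\frac12\sum_{e\ni0}\big\langle \one_e,\one_{(0,\omega]}(|H|)\one_e\big\rangle\Big]. \]
The \emph{antiferromagnetic fracton dimension} $d_{\rm AF}$ is defined by $\N(\omega)=\omega^{d_{\rm AF}+o(1)}$ as $\omega\to0$. On the basis of simulations and scaling arguments, Yakubo, Terao and Nakayama conjectured that $d_{\rm AF}=1$ in every dimension $d\ge2$; see \cite{YTN} and the review \cite{NYO}. We prove their conjecture when $d$ is large.

\begin{theorem}\label{t:main}
For bond percolation on $\Z^d$ with $d$ sufficiently large, there are $c,C>0$ such that
\[ c\,\omega\le\N(\omega)\le C\omega\qquad\text{for all }0<\omega\le1 . \]
In particular, $d_{\rm AF}=1$.
\end{theorem}

The main difficulty is cancellation. The frequencies are governed by sums of the signs $\sigma(x)$ over parts of the cluster. These signs are deterministic, and we must show that the randomness of the cluster makes them cancel as well as independent signs would.

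The corresponding question for $L$ itself is the conjecture of Alexander and Orbach \cite{AO} that the spectral dimension of the IIC is $4/3$. Kozma and Nachmias \cite{KN} proved it in high dimensions, using the volume and resistance criteria of Barlow, J\'arai, Kumagai and Slade \cite{BJKS}. Those criteria rely on the random walk generated by $L$, and $\sigma L$ generates no Markov process. We know of no earlier rigorous determination of $d_{\rm AF}$ for critical percolation in any dimension $d\geq2$.

\subsection{Fractons}
Harris and Kirkpatrick \cite{HK} observed that local fluctuations of the net moment strongly affect the spin waves of a dilute antiferromagnet. Kumar and Harris \cite{KH} treated this effect near $p_c$ in mean-field theory, and Wang and Sandvik \cite{WS} studied sublattice imbalance numerically in the quantum model. Antiferromagnetic fractons have also been reported in neutron scattering experiments \cite{Ik}.

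The value $1$ has a simple heuristic explanation. Take a piece of the cluster with $n$ vertices and resistance $R$ to the rest. A function equal to $1$ on the piece and vanishing further away has $\langle u,Lu\rangle\approx1/R$. If the signs cancel as independent ones do, then $|\langle u,\sigma u\rangle|\approx\sqrt n$. The piece therefore carries a mode of frequency $1/(R\sqrt n)$. In high dimensions $R\approx\sqrt n$, so there is one mode of frequency $1/n$ for every $n$ vertices. The relation $R\approx\sqrt n$ is not expected to hold below six dimensions, and we make no claim about low dimensions. Our results concern only the linearized equation.

A second variant of the fracton problem concerns mechanical vibrations. A tenuous solid deforms mainly by bending, as Kantor and Webman \cite{KW} pointed out. In the beam model each vertex has a displacement $u(x)\in\R^d$ and an infinitesimal rotation $\Theta(x)\in\mathfrak{so}(d)$. The energy of $w=(u,\Theta)$ is
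\[ \mathcal E(w)=\sum_{\{x,y\}\in G}\Big(\big|u(y)-u(x)-\tfrac12(\Theta(x)+\Theta(y))(y-x)\big|^2+|\Theta(y)-\Theta(x)|^2\Big). \]
Let $\mathcal L$ be the operator of this form with respect to $\|w\|^2=\sum_x(|u(x)|^2+|\Theta(x)|^2)$. Its eigenvalues are squared frequencies, so we put
\[ \N_{\rm el}(\omega)=\E_{\rm IIC}\tr\big[\one_{(0,\omega^2]}(\mathcal L)(0,0)\big]. \]
For bending modes the scaling argument of Webman and Grest \cite{WG} gives the fracton dimension $2d_f/(d_f+2+1/\nu)$, where $d_f$ is the fractal dimension and $\nu$ the correlation length exponent. At the mean-field values $d_f=4$ and $\nu=1/2$ this equals $1$. Our method confirms this as well.

\begin{theorem}\label{t:el}
For $d$ sufficiently large, $c\,\omega\le\N_{\rm el}(\omega)\le C\omega$ for all $0<\omega\le1$.
\end{theorem}

\subsection{Percolation}\label{s:perc}
Under $\Prob_p$ the edges of $\Z^d$ are open independently with probability $p$. Let $\C(x)$ be the open cluster of $x$, and put
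\[ \C=\C(0),\qquad \tau_p(x)=\Prob_p(0\lr x),\qquad \tau=\tau_{p_c},\qquad \chi(p)=\E_p|\C| . \]
For large $d$ the size-biased measures converge to the IIC measure: for every cylinder event $F$,
\begin{equation}\label{e:iic}
\Prob_{\rm IIC}(F)=\lim_{p\uparrow p_c}\frac{\E_p[\,|\C|\one_F]}{\chi(p)} .
\end{equation}
The same measure is obtained by conditioning critical percolation on $0\lr x$ and letting $|x|\to\infty$ \cite{HJ,HHH}.

We use the following known estimates for large $d$. Let $\Lambda(k)=d^{-1}\sum_i\cos k_i$. The infrared bound of Hara and Slade \cite{HS,HH} states that, with $K$ independent of $d$,
\begin{equation}\label{e:ir}
0\le\hat\tau_p(k)\le\frac K{1-\Lambda(k)}\quad(p<p_c),\qquad 1\le2dp_c\le K .
\end{equation}
Write $\langle x\rangle=1+|x|$. Hara \cite{Ha} proved that $\tau(x)\le C\langle x\rangle^{2-d}$. More generally \cite[Theorem 1.1]{HMS},
\begin{equation}\label{e:x}
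\tau_p(x)\le C\langle x\rangle^{2-d}e^{-c\sqrt{p_c-p}\,|x|}\qquad(p\le p_c).
\end{equation}
By \cite{AN,BA} (see also \cite[Corollary 1.3]{FH}), for $p<p_c$ and $m\geq1$,
\begin{equation}\label{e:mf}
\chi(p)\le\frac C{p_c-p},\qquad \frac c{\sqrt m}\le\Prob_{p_c}(|\C|\ge m)\le\frac C{\sqrt m}.
\end{equation}
Summing the last bound gives $\E_p[|\C|;\,|\C|\le m]\le C\sqrt m$ for all $p\le p_c$ and $m>0$.

Finally, let $J(x)=p_c\one_{\{|x|=1\}}$. We take $d$ so large that
\begin{equation}\label{e:kappa}
\kappa:=\sup_x\,(J*\tau*\tau*\tau)(x)<1 .
\end{equation}
This is possible because \eqref{e:ir} and Cauchy--Schwarz give
\[ \kappa\le K^4\int\frac{|\Lambda|}{(1-\Lambda)^3}\le\frac{K^4}{\sqrt{2d}}\Big(\int(1-\Lambda)^{-6}\Big)^{1/2}, \]
with normalized integrals over $[-\pi,\pi]^d$. The last integral is finite for $d\ge13$ and, by convexity, non-increasing in $d$. Apart from the quoted results, \eqref{e:kappa} is the only smallness condition we need.

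\subsection{Imbalance and bridges}
Both theorems rest on geometric statements about subcritical clusters, with constants uniform up to $p_c$. The first concerns the \emph{imbalance} $\sigma(S)=\sum_{x\in S}\sigma(x)$ of a finite set $S$. Let $\C^A(y)$ be the cluster of $y$ after the vertices of $A$ are deleted; it is empty if $y\in A$.

\begin{theorem}\label{t:imb}
There is a summable function $\phi\ge0$ on $\Z^d$ with the following property. Put
\[ U_S(x)=1+\sum_{z\in S}(\tau*\phi)(z-x). \]
For every $q<p_c$, every finite $A$ and every $y\notin A$, the cluster $D=\C^A(y)$ satisfies
\begin{enumerate}
\item[(i)] $|\E_q\sigma(D)|\le CU_A(y)$,
\item[(ii)] $\E_q\sigma(D)^2\le C\,\E_q\sum_{x\in D}U_{A\cup D}(x)^2$.
\end{enumerate}
Moreover, for every integer $k\ge1$,
\begin{enumerate}
\item[(iii)] $\E_q\sum_{x\in\C}U_\C(x)^k\le C_k\chi(q)$.
\end{enumerate}
In particular, $\E_q\sigma(\C)^2\le C\,\E_q|\C|$.
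\end{theorem}

The Harris inequality gives $\tau(x')\le\tau(x)/p_c$ for neighbours $x,x'$. Hence also $U_S(x')\le CU_S(x)$, which we use without comment.

The second statement supplies the pieces that carry slow modes. A \emph{bridge} is an edge $e$ of $\C$ whose removal disconnects $\C$. Let $S_e$ be the part that it cuts off from $0$, viewed as a graph rooted at the endpoint of $e$ it contains. Any two of the sets $S_e$ are nested or disjoint. A \emph{chain} of length $m$ is a sequence of bridges with $S_{e_1}\supsetneq\dots\supsetneq S_{e_m}$. Two chains are \emph{separated} if their outermost sets are disjoint; no open edge then joins these two sets. For a set $\B$ of bridges, let $\mathrm{ch}(\B,m)$ be the largest number of pairwise separated chains in $\B$ of length at least $m$.

\begin{theorem}\label{t:br}
Let $p\in[p_c/2,p_c)$ and $n\ge1$.
\begin{enumerate}
\item[(i)] For every non-negative function $F$ of rooted subgraphs of $\Z^d$,
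\[ \E_p\sum_{\text{bridges }e}F(S_e)\le C\chi(p)\sup_b\E_pF(\C(b)), \]
where $\C(b)$ is rooted at $b$.
\item[(ii)] There is a constant $\delta>0$ such that, for $p$ close enough to $p_c$ (depending on $n$), the expected number of bridges with $\delta n\le|S_e|\le n/\delta$ is at least $\delta\chi(p)/\sqrt n$.
\item[(iii)] For each $\eta\in(0,1)$ there is $c_\eta>0$ such that the following holds. Let $\B$ be a random set of bridges with $\eta n\le|S_e|\le n/\eta$ for all $e\in\B$, and with $\E_p|\B|\ge\eta\chi(p)/\sqrt n$. Then
\[ \E_p\,\mathrm{ch}(\B,c_\eta\sqrt n)\ge c_\eta\,\chi(p)/n . \]
\end{enumerate}
\end{theorem}

\subsection{About the proof}
Counting frequencies below $\omega$ amounts to counting negative eigenvalues of $L\pm\omega\sigma$. For the upper bound we take $r\approx\omega^{-1/2}$ and explore the cluster in blocks, each a cluster at parameter $p-1/r$. Summation by parts moves the imbalance of each block to its root. There it splits into a conditional mean and a martingale difference, both controlled by Theorem~\ref{t:imb}. We then force the test function to vanish on a set of density $r^{-2}$, and bound the number of remaining negative eigenvalues by traces, in the manner of Birman and Schwinger. To construct this set we adapt the induction by which Kozma and Nachmias \cite{KN} bounded the intrinsic one-arm probability.

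For the lower bound, test functions climb along the chains of Theorem~\ref{t:br}. Resampling the odd leaves of the cluster leaves their energy unchanged and makes $\langle u,\sigma u\rangle$ fluctuate on the scale $\sqrt n$.

Theorem~\ref{t:imb}(i) for $A=\emptyset$ is the infrared bound at the corner of the Brillouin zone. To handle a general obstacle $A$, we let the cluster continue through $A$. Each contact with $A$ starts a new cluster with a new obstacle. A bound valid for all obstacles therefore implies another such bound, and \eqref{e:kappa} makes this operation a contraction. The diagram that appears is a familiar one from the lace expansion \cite{HS}.

\subsection{Organization and notation}
Section~\ref{s:derive} deduces Theorems~\ref{t:main} and~\ref{t:el} from Theorems~\ref{t:imb} and~\ref{t:br}, which are proved in Sections~\ref{s:imb} and~\ref{s:br}.

The letters $c,C$ stand for positive constants that may depend on $d$, but not on $p$, $q$, $\omega$, $r$ or $n$. We abbreviate $\chi=\chi(p)$, $\E=\E_p$ and $\Prob=\Prob_p$. We use the BK inequality and the tree-graph inequalities of \cite{AN}; see \cite{G}. We also use the identity
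\begin{equation}\label{e:mt}
\E\big[|\C|\,F(\C,0)\big]=\E\sum_{x\in\C}F(\C,x),
\end{equation}
valid whenever $F\ge0$ is invariant under simultaneous translation of its arguments.

\section{From cluster geometry to the density of states}\label{s:derive}

Throughout this section $p\in[p_c/2,p_c)$, so $\C$ is finite. Both densities of states are bounded and increasing, so we may assume that $\omega$ is small.

Let $N(\omega)$ be the number of eigenvalues $\lambda$ of $H$ on $\C$ with $0<|\lambda|\le\omega$. Let $I(\omega)$ be the number of negative eigenvalues of $L-\omega\sigma$ plus the number of negative eigenvalues of $L+\omega\sigma$.

\begin{lemma}\label{l:index}
$N(\omega/2)\le I(\omega)\le N(\omega)+2$.
\end{lemma}

\begin{proof}
Put $M_\epsilon=(L+\epsilon)^{1/2}\sigma(L+\epsilon)^{1/2}$. For small $\epsilon>0$, adding $\epsilon$ to $L$ does not change $I(\omega)$. The matrix $L+\epsilon\mp\omega\sigma$ is congruent to $1\mp\omega M_\epsilon^{-1}$, so $I(\omega)$ is the number of eigenvalues of $M_\epsilon$ in $(-\omega,\omega)$. Now let $\epsilon\to0$. The non-zero eigenvalues of $M_0$ are those of $H$, with the same multiplicities. Since $\ker L$ is one-dimensional and $\sigma$ is invertible, $\ker M_0$ has dimension at most $2$.
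\end{proof}

\subsection{Exploring the cluster}\label{s:explore}
Fix an integer $r\ge4/p_c$ and put $q=p-1/r$. Give the edges independent uniform labels. An edge is \emph{strong} if its label is at most $q$, \emph{weak} if its label lies in $(q,p]$, and open if it is strong or weak. A \emph{block} is a cluster of strong edges.

We build a spanning tree of $\C$ rooted at $\rho_1=0$. Explore the block $B_j$ of $\rho_j$ by depth-first search, asking only whether edges from the current vertex to unvisited vertices are strong. When $B_j$ is exhausted, consider the edges from visited to unvisited vertices that have not yet been tested for weakness, and test them in a fixed order. At the first success, the unvisited endpoint becomes $\rho_{j+1}$. Stop when no such edge is left. Each vertex $y\ne0$ has a parent $y^-$, from which it was first reached.

Let $A_y$ be the set of vertices visited before $y$, and let $\F_y$ be the information available when $y$ is visited. Every edge queried by then has an endpoint in $A_y$. Hence, given $\F_y$, the labels of the edges off $A_y$ are independent and uniform. Let $D_y$ consist of $y$ and its descendants in the same block. Because the search is depth-first, $D_y$ is exactly the strong cluster of $y$ off $A_y$. In particular $B_j=D_{\rho_j}$. Write
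\[ \sigma(B_j)=f_j+\xi_j,\qquad f_j=\E[\sigma(B_j)\mid\F_{\rho_j}] . \]

\begin{lemma}\label{l:sums}
We have
\[ \E\sum_{y\in\C}\sigma(D_y)^2\le Cr\chi,\qquad \E\sum_j\xi_j^2\le C\chi,\qquad \E\sum_{j\ge2}|f_j|\le C\chi/r . \]
\end{lemma}

\begin{proof}
Put $U=U_\C$. Since $A_y\cup D_y\subset\C$, Theorem~\ref{t:imb}(ii) gives
\begin{equation}\label{e:cond}
\E[\sigma(D_y)^2\mid\F_y]\le C\,\E\Big[\sum_{x\in D_y}U(x)^2\Bigm|\F_y\Big]\qquad\text{on }\{y\in\C\}.
\end{equation}
Let $h(x)=\#\{y:x\in D_y\}$. Since $\E[|D_y|\mid\F_y]\le\chi(q)\le Cr$, conditioning twice gives
\[ \E\sum_xh(x)^2\le2\,\E\sum_y\sum_{y'\in D_y}|D_{y'}|\le Cr^2\chi . \]
By \eqref{e:cond}, the first sum has expectation at most $C\,\E\sum_xh(x)U(x)^2$. Cauchy--Schwarz and Theorem~\ref{t:imb}(iii) bound this by $Cr\chi$.

For the second sum, add up \eqref{e:cond} over the block roots only. The blocks partition $\C$, so the result is at most $C\,\E\sum_xU(x)^2\le C\chi$.

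For the third, consider a weakness test of an edge from $x$ to $x'$, made when the visited set is $A$. It succeeds with conditional probability $(p-q)/(1-q)\le C/r$. If it does, the new value of $f_j$ is $\E_q\sigma(\C^A(x'))$. This number is determined before the test, and by Theorem~\ref{t:imb}(i) its absolute value is at most $CU(x)$. At most $2d$ tests are made from each $x$, and Theorem~\ref{t:imb}(iii) finishes the proof.
\end{proof}

Let $\hgt(y)$ be the number of generations of descendants of $y$ in the whole tree. The next proof follows the one-arm argument of \cite{KN}, modified because our tree is not explored level by level.

\begin{lemma}\label{l:height}
$\Prob(\hgt(y)\ge k\mid\F_y)\le C/k$ on $\{y\in\C\}$, for all $y$ and $k\ge1$.
\end{lemma}

\begin{proof}
Let $\Gamma(k)$ be the least constant that bounds this conditional probability almost surely, for all $y$. Fix $y$, condition on $\F_y$, and let $\epsilon>0$. The descendants of $y$ lie in its open cluster off $A_y$. By \eqref{e:mf}, there are more than $\epsilon k^2$ of them with probability at most $C_0/(k\sqrt\epsilon)$.

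For $k<j\le2k$, let $E_j$ be the event that one of the first $\lfloor2\epsilon k\rfloor$ vertices visited $j$ generations below $y$ has height at least $k$. For each $i$, the $i$-th such vertex exists with probability at most $\Gamma(k)$, and it is found at a stopping time. Therefore $E_j$ has probability at most $2\epsilon k\,\Gamma(k)^2$.

Suppose that $\hgt(y)\ge3k$ and that $y$ has at most $\epsilon k^2$ descendants. Then at least $k/2$ of the generations $j\in(k,2k]$ have at most $2\epsilon k$ vertices, and $E_j$ occurs for each of them. By Markov's inequality,
\[ \Gamma(3k)\le\frac{C_0}{k\sqrt\epsilon}+4\epsilon k\,\Gamma(k)^2 . \]
Take $\beta=27(C_0+4)^3$ and $\epsilon=\beta^{-4/3}$. Then $\Gamma(k)\le\beta/k$ implies $\Gamma(3k)\le\beta/(3k)$. Since $\Gamma(1)\le1$ and $\Gamma$ is non-increasing, the lemma follows.
\end{proof}

Fix a residue $s$ modulo $r$. The \emph{anchor} of $x$ is its ancestor at tree distance in $[r,2r)$ whose depth is $s$ modulo $r$. If there is no such ancestor, then $x$ has depth less than $2r$ and we let its anchor be $0$. Let $\Pi$ be the set of anchors; it contains $0$. Every other anchor has height at least $r$. By Lemma~\ref{l:height}, the expected number of vertices of height at least $r$ is at most $C\chi/r$. So we can choose a deterministic $s$ with
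\begin{equation}\label{e:pins}
\E|\Pi|\le1+C\chi/r^2 .
\end{equation}
Let $\gamma_x$ be the indicator function of the tree path from $x$ to its anchor, with the anchor omitted. Then $\|\gamma_x\|^2\le2r$, and $\gamma_x$ is $\F_x$-measurable.

\subsection{The upper bound}

\begin{proposition}\label{p:upper}
$\E I(\omega)\le2+C\omega\chi$.
\end{proposition}

\begin{proof}
Take $r=\lceil\omega^{-1/2}\rceil$. Let $u:\C\to\R$ vanish on $\Pi$, and put $g(y)=u(y)-u(y^-)$ for $y\ne0$. Then $u(x)=\langle\gamma_x,g\rangle$ and $\|g\|^2\le\langle u,Lu\rangle$. Summing by parts in each block,
\begin{equation}\label{e:parts}
\langle u,\sigma u\rangle={\sum_y}'\,\sigma(D_y)\,g(y)\big(u(y)+u(y^-)\big)+\sum_{j\ge2}(f_j+\xi_j)\,u(\rho_j)^2 ,
\end{equation}
where $\sum'$ omits the block roots. For a vector $v$ write $v^{\otimes2}=vv^{\mathsf T}$, and define
\begin{align*}
V&=\omega^2{\sum_y}'\,\sigma(D_y)^2(\gamma_y+\gamma_{y^-})^{\otimes2}+\omega\sum_{j\ge2}|f_j|\,\gamma_{\rho_j}^{\otimes2},\\
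Q&=\omega\sum_{j\ge2}\xi_j\,\gamma_{\rho_j}^{\otimes2}.
\end{align*}
Multiply \eqref{e:parts} by $\omega$ and apply $|ab|\le a^2/4+b^2$ to the first sum. This gives
\begin{equation}\label{e:form}
\omega|\langle u,\sigma u\rangle|\le\tfrac14\|g\|^2+\langle g,Vg\rangle+|\langle g,Qg\rangle| .
\end{equation}

The matrix $V$ is positive semidefinite, so at most $4\tr V$ of its eigenvalues exceed $1/4$. At most $16\tr Q^2$ eigenvalues of $Q$ exceed $1/4$ in absolute value. If $g$ is orthogonal to all the corresponding eigenvectors, the right side of \eqref{e:form} is at most $\langle u,Lu\rangle$. Both forms $L\pm\omega\sigma$ are thus non-negative on a subspace of codimension at most $|\Pi|+4\tr V+16\tr Q^2$, and
\[ I(\omega)\le2\big(|\Pi|+4\tr V+16\tr Q^2\big). \]

By Lemma~\ref{l:sums}, $\E\tr V\le C(\omega^2r^2+\omega)\chi$. Regard $Q$ as a Hilbert--Schmidt operator on $\ell^2(\Z^d)$. Its summands are martingale differences, because $\gamma_{\rho_j}$ is $\F_{\rho_j}$-measurable, while $\xi_j$ has conditional mean zero and is known before $\rho_{j+1}$ is visited. Hence
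\[ \E\tr Q^2\le\omega^2(2r)^2\,\E\sum_j\xi_j^2\le C\omega^2r^2\chi . \]
These bounds and \eqref{e:pins} prove the proposition.
\end{proof}

\subsection{The lower bound}
Call a vertex of a cluster an \emph{odd leaf} if it is odd and has degree one.

\begin{lemma}\label{l:leaves}
There is $c_1>0$ such that, for all $b$ and $m$, the probability that $|\C(b)|\ge m$ and $\C(b)$ has fewer than $c_1m$ odd leaves other than $b$ is at most $Ce^{-cm}$.
\end{lemma}

\begin{proof}
Explore $\C(b)$ one edge at a time. Whenever an odd vertex is found, reveal all its remaining edges immediately. When an odd vertex other than $b$ is found, exactly one of its edges is known to be open. So it is a leaf with conditional probability at least $(1-p_c)^{2d}$, and this is decided before the next odd vertex is found. A connected subgraph with at least $m\ge2$ vertices has at least $m/(2d+1)$ odd vertices. The lemma now follows from the lower tail bound for the binomial distribution.
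\end{proof}

\begin{proposition}\label{p:lower}
If $p$ is close enough to $p_c$, depending on $\omega$, then $\E I(\omega)\ge c\,\omega\chi$.
\end{proposition}

\begin{proof}
Let $\C^\circ$ be the graph obtained from $\C$ by deleting its odd leaves. Let $W$ be the set of odd vertices outside $\C^\circ$ that have a lattice neighbour in $\C^\circ$. For a possible value $G$ of $\C^\circ$, the event $\{\C^\circ=G\}$ is the intersection of the following conditions.
\begin{itemize}
\item At each odd vertex of $G$, the open edges are exactly its edges in $G$.
\item At each $v\in W$, either all edges from $v$ to $G$ are closed, or exactly one edge at $v$ is open and that edge leads to $G$.
\end{itemize}
Every edge has exactly one odd endpoint, so these conditions concern disjoint sets of edges. Thus, given $\C^\circ$, the vertices of $W$ decide independently whether to be absent from $\C$ or to be attached to one of their neighbours in $\C^\circ$. Each option has conditional probability at least $p(1-p)^{2d}\ge c$.

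Let $n$ be large. Let $\B$ be the set of bridges $e$ of $\C^\circ$ such that $S_e\cap\C^\circ$ has at most $n/\delta$ vertices and is adjacent to at least $c_1\delta n$ vertices of $W$. The set $\B$ and its nesting order are determined by $\C^\circ$. Every $e\in\B$ satisfies $cn\le|S_e|\le Cn$.

A bridge of $\C$ belongs to $\B$ if $\delta n\le|S_e|\le n/\delta$ and $S_e$ has at least $c_1\delta n$ odd leaves other than its root. By Theorem~\ref{t:br}(i), (ii) and Lemma~\ref{l:leaves},
\[ \E|\B|\ge\delta\chi/\sqrt n-C\chi e^{-cn}\ge\tfrac12\delta\chi/\sqrt n . \]
By Theorem~\ref{t:br}(iii) we can therefore select, as a function of $\C^\circ$, pairwise separated chains in $\B$ of length at least $c\sqrt n$, whose expected number is at least $c\chi/n$.

For a selected chain $e_1,\dots,e_m$ put $u=m^{-1}\sum_l\one_{S_{e_l}}$. Then
\[ \langle u,Lu\rangle=1/m\le C/\sqrt n . \]
The restriction of $u$ to $\C^\circ$ is determined by $\C^\circ$, and an odd leaf has the same value as its neighbour. So, given $\C^\circ$,
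\[ Z:=\langle u,\sigma u\rangle=\text{constant}-\sum_{v\in W}\zeta_v \]
with independent $\zeta_v\in[0,1]$. If $v$ is adjacent to $S_{e_m}\cap\C^\circ$, then $\zeta_v$ takes each of the values $0$ and $1$ with probability at least $c$. Hence $Z$ has conditional variance at least $cn$. Independence and boundedness give $\E[Z^4\mid\C^\circ]\le C\,\E[Z^2\mid\C^\circ]^2$, and by the Paley--Zygmund inequality,
\[ \Prob\big(|Z|\ge c\sqrt n\bigm|\C^\circ\big)\ge c . \]

Take $n=\lceil C_1/\omega\rceil$ with $C_1$ a large constant. Then $|Z|\ge c\sqrt n$ implies that one of the forms $L\pm\omega\sigma$ is negative at $u$. Functions from separated chains are orthogonal for both forms. Thus $I(\omega)$ is at least the number of selected chains with $|Z|\ge c\sqrt n$, and $\E I(\omega)\ge c\chi/n\geq c\,\omega\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mu$ be the measure with $\mu((0,\omega])=\N(\omega)$ obtained from the spectral measures of $|H|$ at the edges containing $0$. Let $\mu_p$ be defined in the same way under the size-biased law in \eqref{e:iic}. A translation changes $H$ at most by a sign, so \eqref{e:mt} gives
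\[ \mu_p((0,\omega])=\E N(\omega)/\chi . \]
These measures are supported in $[0,4d]$, and their even moments are expectations of functions of finitely many edges. By \eqref{e:iic}, $\mu_p\to\mu$ weakly as $p\uparrow p_c$.

Since $\chi\to\infty$, Lemma~\ref{l:index} and Propositions~\ref{p:upper} and~\ref{p:lower} give
\[ c\,\omega\le\liminf_{p\uparrow p_c}\mu_p((0,\omega])\le\limsup_{p\uparrow p_c}\mu_p((0,\omega])\le C\omega \]
for all small $\omega$. The portmanteau theorem for the open set $(0,2\omega)$ yields $\N(\omega)\le2C\omega$. For the closed set $[\epsilon\omega,\omega]$ it yields $\N(\omega)\ge(c-C\epsilon)\omega$. Take $\epsilon=c/(2C)$.
\end{proof}

\subsection{Elastic beams}

\begin{proof}[Proof of Theorem~\ref{t:el}]
Let $I_{\rm el}(\omega)$ be the number of eigenvalues of $\mathcal L$ on $\C$ in $[0,\omega^2]$. The kernel of $\mathcal L$ consists of the rigid motions and has dimension $d_0=d(d+1)/2$. By the limiting argument just given, it suffices to prove the bounds of Propositions~\ref{p:upper} and~\ref{p:lower} for $I_{\rm el}$, with $d_0$ in place of $2$.

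\emph{Upper bound.} Use the tree and anchors of \S\ref{s:explore}, with $r=\lceil\omega^{-1/2}\rceil$. For $y\ne0$ let $g(y)=(\alpha(y),\beta(y))$, where
\begin{align*}
\alpha(y)&=u(y)-u(y^-)-\tfrac12(\Theta(y)+\Theta(y^-))(y-y^-),\\
\beta(y)&=\Theta(y)-\Theta(y^-).
\end{align*}
Then $\|g\|^2\le\mathcal E(w)$. If $w$ vanishes on $\Pi$, summing along the path to the anchor gives
\[ \Theta(x)=\sum_y\gamma_x(y)\beta(y),\qquad u(x)=\sum_y\gamma_x(y)\Big[\alpha(y)+\beta(y)\Big(x-\frac{y+y^-}2\Big)\Big]. \]
Thus $\|w\|^2=\langle g,Vg\rangle$ for a positive semidefinite matrix $V$ with
\[ \tr V\le C\sum_{x,y}\gamma_x(y)\langle x-y\rangle^2 . \]
Removing the eigenvectors of $V$ with eigenvalue at least $1/(2\omega^2)$, as before, gives $I_{\rm el}(\omega)\le d_0|\Pi|+2\omega^2\tr V$.

If $\gamma_x(y)=1$, then $y$ is joined to $x$ off $A_y$ by an open path of length at most $2r$. Given the open edges, such a path is strong with probability at least $(q/p)^{2r}\ge c$. So $\Prob(\gamma_x(y)=1\mid\F_y)\le C\tau_q(x-y)$. By \eqref{e:x}, $\sum_x\langle x\rangle^2\tau_q(x)\le Cr^2$, whence $\E\tr V\le Cr^2\chi$. With \eqref{e:pins} this gives $\E I_{\rm el}(\omega)\le d_0+C\omega\chi$.

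\emph{Lower bound.} Let $R=\epsilon n^{1/4}$, where $\epsilon$ is a small constant and $n$ is large. Call a set \emph{spread} if at least half of its ordered pairs of points are at distance greater than $R$. By \eqref{e:mt} and \eqref{e:x},
\[ \E\big[\#\{(x,x')\in\C^2:|x-x'|\le R\};\ |\C|\le n/\delta\big]\le\frac n\delta\sum_{|x|\le R}\tau(x)\le CnR^2 . \]
By Markov's inequality, the probability that $\delta n\le|\C|\le n/\delta$ and $\C$ is not spread is at most $C\epsilon^2/\sqrt n$. Let $\B$ consist of the bridges for which $S_e$ is spread and $\delta n\le|S_e|\le n/\delta$. For small $\epsilon$, Theorem~\ref{t:br}(i) and (ii) give $\E|\B|\ge\frac12\delta\chi/\sqrt n$. Part (iii) then gives pairwise separated chains in $\B$ of length at least $c\sqrt n$, with expected number at least $c\chi/n$.

For such a chain $e_1,\dots,e_m$, let $z_l$ be the midpoint of $e_l$. For a unit vector $\Omega\in\mathfrak{so}(d)$ put
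\[ w(x)=\frac1m\sum_{l=1}^m\one_{S_{e_l}}(x)\,\big(\Omega(x-z_l),\,\Omega\big). \]
The $l$-th summand rotates $S_{e_l}$ rigidly about $z_l$. Its only strain is a jump $\Omega$ of the rotation across $e_l$. So $\mathcal E(w)=1/m\le C/\sqrt n$.

On $S_{e_m}$ the displacement is $\Omega(x-\bar z)$, where $\bar z$ is the average of the $z_l$. Since $S_{e_m}$ is spread,
\[ \sum_{x\in S_{e_m}}|x-\bar z|^2\ge\tfrac14|S_{e_m}|R^2\ge cn^{3/2}. \]
Averaging over an orthonormal basis of $\mathfrak{so}(d)$ shows that some $\Omega$ gives $\|w\|^2\ge cn^{3/2}$. Then $\mathcal E(w)\le Cn^{-2}\|w\|^2$. Functions from separated chains are orthogonal for both $\mathcal E$ and $\|\cdot\|^2$. Taking $n=\lceil C_1/\omega\rceil$ with $C_1$ large, the min-max principle gives $\E I_{\rm el}(\omega)\ge c\,\omega\chi$.
\end{proof}

\section{Sublattice imbalance}\label{s:imb}

This section proves Theorem~\ref{t:imb}. Fix $q<p_c$ and write $f(A,y)=\E_q\sigma(\C^A(y))$.

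\subsection{The mean}
Since $f(\emptyset,y)=\sigma(y)\hat\tau_q(\pi,\dots,\pi)$, the infrared bound gives $|f(\emptyset,y)|\le K$. Call a symmetric summable function $\phi\ge0$ \emph{admissible} if
\begin{equation}\label{e:adm}
|f(A,y)-f(\emptyset,y)|\le\sum_{a\in A}(\tau*\phi)(a-y)\qquad\text{for all finite $A$ and all $y\notin A$.}
\end{equation}
Define a linear map by the pointwise product
\[ \mathcal R\phi=(J*\tau)\cdot(\tau*\tau*\phi). \]

\begin{lemma}\label{l:contract}
If $\phi$ is admissible, then so is $KJ+\mathcal R\phi$.
\end{lemma}

Before proving the lemma, we use it to construct the function in the theorem.

\begin{proof}[Proof of Theorem~\ref{t:imb}(i)]
Every vertex of $\C(y)\setminus\C^A(y)$ is joined to $y$ by an open path through $A$. By the BK inequality, $\chi(q)\one_{\{0\}}$ is admissible. Also
\[ \|\mathcal R\phi\|_1\le\sum_x|\phi(x)|\,(J*\tau*\tau*\tau)(x)\le\kappa\|\phi\|_1 . \]
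By \eqref{e:kappa}, iterating Lemma~\ref{l:contract} gives admissible functions that converge in $\ell^1$ to
\[ \phi=K\sum_{i\ge0}\mathcal R^iJ . \]
This limit is admissible and does not depend on $q$. Part (i) follows from \eqref{e:adm}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:contract}]
Reveal $Y_0=\C^A(y)$. List the lattice edges from $Y_0$ to $A$ in a fixed order as $(b_j,a_j)$, with $b_j\in Y_0$ and $a_j\in A$. Examine them in turn. If the $j$-th is open, put
\[ Y_j=Y_{j-1}\cup\C^{Y_{j-1}}(a_j), \]
and otherwise put $Y_j=Y_{j-1}$. No open edge leaves the final set, so it equals $\C(y)$. Just after the $j$-th edge is examined, all revealed edges have an endpoint in $Y_{j-1}$. Therefore
\[ f(\emptyset,y)-f(A,y)=\E_q\sum_j\one_{\{(b_j,a_j)\text{ open}\}}\,f(Y_{j-1},a_j). \]
By admissibility,
\begin{equation}\label{e:two}
|f(Y_{j-1},a_j)|\le K+\sum_{z\in Y_{j-1}}(\tau*\phi)(z-a_j).
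\end{equation}
This also holds when $a_j\in Y_{j-1}$, since the left side is then zero.

A given edge $(b,a)$ is listed and open with probability at most $J(a-b)\tau(b-y)$. So the first term of \eqref{e:two} contributes at most $K\sum_{a\in A}(\tau*J)(a-y)$.

For the second term, note that every vertex of $Y_{j-1}$ is joined to $y$ without using $(b_j,a_j)$. By the tree-graph inequality, the probability that $(b,a)$ is listed and open, and that $z$ lies in the corresponding set $Y_{j-1}$, is at most
\[ J(a-b)\sum_x\tau(x-y)\tau(b-x)\tau(z-x). \]
Multiply by $(\tau*\phi)(z-a)$ and sum over $b$ and $z$. The result is
\[ \sum_x\tau(x-y)\,(J*\tau)(a-x)\,(\tau*\tau*\phi)(a-x)=(\tau*\mathcal R\phi)(a-y). \]
Summing over $a\in A$ completes the proof.
\end{proof}

\subsection{The second moment}

\begin{proof}[Proof of Theorem~\ref{t:imb}(ii)]
Explore $D=\C^A(y)$ from $y$, at each step querying an edge off $A$ from a visited to an unvisited vertex. Let $\mathcal G_t$ be the information after $t$ steps. The martingale $M_t=\E_q[\sigma(D)\mid\mathcal G_t]$ is bounded in $L^2$ and ends at $\sigma(D)$. By part (i),
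\[ M_0^2\le CU_A(y)^2\le C\,\E_qU_{A\cup D}(y)^2 . \]

Suppose that step $t+1$ queries the edge $e$ from $x$ to $x'$. Let $D^+$ and $D^-$ be the clusters of $y$ off $A$ when $e$ is forced to be open and closed respectively. Then
\[ M_{t+1}-M_t=(\one_{\{e\text{ open}\}}-q)\,\Delta,\qquad \Delta=\E_q[\sigma(D^+)-\sigma(D^-)\mid\mathcal G_t]. \]
Since $x\in D^-$, we have $D^+\setminus D^-=\C^{A\cup D^-}(x')$. Every edge queried so far has an endpoint in $D^-$. Hence, given $\mathcal G_t$ and $D^-$, the edges off $A\cup D^-$ retain their original law, and
\[ \Delta=\E_q[f(A\cup D^-,x')\mid\mathcal G_t]. \]
Part (i), the inclusion $D^-\subset D$ and Jensen's inequality now give
\[ \E_q[(M_{t+1}-M_t)^2\mid\mathcal G_t]\le C\,\E_q[U_{A\cup D}(x)^2\mid\mathcal G_t]. \]
At most $2d$ queries are made from each $x\in D$. Summing over $t$ proves (ii).
\end{proof}

\subsection{Moments of $U$}

\begin{proof}[Proof of Theorem~\ref{t:imb}(iii)]
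By \eqref{e:mt}, the left side equals $\E_q[|\C|\,U_\C(0)^k]$. Since $\phi$ is summable, Jensen's inequality reduces the claim to the bound
\begin{equation}\label{e:tree}
\sum_{v,z_1,\dots,z_k}\Prob_q(v,z_1,\dots,z_k\in\C)\prod_{i=1}^k\tau(z_i-w)\le C_k\chi(q),
\end{equation}
uniformly in $w$. The tree-graph inequality bounds the probability by a finite sum over trees with leaves $0,v,z_1,\dots,z_k$ and internal vertices of degree three. Each edge carries a factor $\tau_q$, and the positions of the internal vertices are summed over.

Root such a tree at $0$. For an edge whose upper end is placed at $x$, let $T(x)$ be the sum, over the positions of all vertices below it, of the factors belonging to that edge and to everything below it. We claim that
\[ T(x)\le\begin{cases}C\langle x-w\rangle^{4-d}&\text{if $v$ is not below the edge,}\\ C\chi(q)&\text{if it is.}\end{cases} \]
We use induction from the leaves, together with \eqref{e:x} and the standard estimate
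\[ \sum_{x'}\langle x-x'\rangle^{2-d}\langle x'-w\rangle^{-s}\le C_s\langle x-w\rangle^{2-s}\qquad(2<s<d). \]
For an edge ending at $z_i$, take $s=d-2$. For the edge ending at $v$, the sum is $\chi(q)$.

Now consider an edge ending at an internal vertex $x'$. If neither branch below $x'$ contains $v$, their product is at most $C\langle x'-w\rangle^{8-2d}\le C\langle x'-w\rangle^{2-d}$, and we take $s=d-2$ again. Otherwise their product is at most $C\chi(q)\langle x'-w\rangle^{4-d}$. Taking $s=d-4$ gives $C\chi(q)\langle x-w\rangle^{6-d}\le C\chi(q)$. This proves the claim, and the claim for the edge at $0$ is \eqref{e:tree}.
\end{proof}

\section{Chains of bridges}\label{s:br}

It remains to prove Theorem~\ref{t:br}. Closing a bridge changes the weight of a configuration by the factor $(1-p)/p$. Hence
\begin{equation}\label{e:cut}
\E\sum_{\text{bridges }e}F(S_e)=\frac p{1-p}\sum_{a\sim b}\E\big[F(\C(b));\ a\in\C,\ b\notin\C\big],
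\end{equation}
where the sum is over ordered pairs of neighbours.

\begin{proof}[Proof of Theorem~\ref{t:br}(i)]
Condition on $\C(b)$ in \eqref{e:cut}. The conditional probability that $0$ is joined to $a$ off $\C(b)$ is at most $\tau_p(a)$, and $\sum_{a\sim b}\tau_p(a)=2d\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:br}(ii)]
We use the inclusion--exclusion argument of Aizenman and Newman \cite{AN}. Mark each vertex independently with probability $1-e^{-1/n}$, and let $M=1-\E e^{-|\C|/n}$ be the probability that $\C$ contains a mark. By \eqref{e:mf} and monotone convergence, $M\ge c/\sqrt n$ once $p$ is close enough to $p_c$.

For a fixed set $A$, the BK inequality shows that $b$ is joined to a mark off $A$ with probability at least $M\big(1-\sum_{z\in A}\tau(z-b)\big)$. Apply \eqref{e:cut} with $F(S)=1-e^{-|S|/n}$ and condition on $\C$. The tree-graph inequality gives
\begin{align*}
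\E\sum_eF(S_e)&\ge pM\sum_{a\sim b}\Big(\tau_p(a)-\sum_z\Prob(a,z\in\C)\,\tau(z-b)\Big)\\
&\ge pM\chi\Big(2d-\sum_{|v|=1}(\tau*\tau*\tau)(v)\Big).
\end{align*}
The last sum is at most $\kappa/p_c\le2d\kappa$. So $\E\sum_eF(S_e)\ge c\chi/\sqrt n$, by \eqref{e:kappa}.

By part (i) and \eqref{e:mf}, bridges with $|S_e|<\delta n$ contribute at most
\[ C\chi n^{-1}\E[|\C|;|\C|<\delta n]\le C\chi\sqrt{\delta/n}. \]
Bridges with $|S_e|>n/\delta$ contribute at most $C\chi\,\Prob(|\C|>n/\delta)\le C\chi\sqrt{\delta/n}$. Since $F\le1$, a sufficiently small $\delta$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:br}(iii)]
Constants in this proof may depend on $\eta$. Let $S^1,S^2,\dots$ be the maximal sets among $\{S_e:e\in\B\}$. They are disjoint, so there are at most $|\C|/(\eta n)$ of them. Let $Z_i$ be the number of $e\in\B$ with $S_e\subset S^i$.

Each $S^i$ contains at most $\eta^{-2}$ minimal sets of the family, and the sets containing a given minimal set form a chain. So some $\eta^2Z_i$ or more of these $Z_i$ bridges form a chain. Consequently
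\[ \sum_iZ_i^2\le C\,\#\{(e,e')\in\B^2:S_{e'}\subset S_e\}. \]

We bound the expected number of such pairs. By part (i), the pairs with $e=e'$ contribute at most $C\chi$. For the others, apply part (i) to the function $F(S)$ that vanishes when $|S|>n/\eta$ and otherwise counts the bridges of $S$ cutting at least $\eta n$ vertices off from its root. Closing such a bridge as in \eqref{e:cut}, and conditioning on the part containing the root, gives
\[ \E F(\C(b))\le C\,\E[|\C|;|\C|\le n/\eta]\;\Prob(|\C|\ge\eta n)\le C . \]
Hence $\E\sum_iZ_i^2\le C\chi$.

Call $i$ \emph{large} if $Z_i\ge\frac12\eta^2\sqrt n$, and let $k$ be the number of large indices. The other indices account for at most $\frac12\eta|\C|/\sqrt n$ bridges. By the assumption on $\E|\B|$ and Cauchy--Schwarz,
\[ \frac{\eta\chi}{2\sqrt n}\le\E\sum_{i\text{ large}}Z_i\le(\E k)^{1/2}(C\chi)^{1/2}. \]
So $\E k\ge c\chi/n$. Each large index supplies a chain of length at least $\frac12\eta^4\sqrt n$, and these chains are pairwise separated.
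\end{proof}

\end{document}
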